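# Instance-Optimal Differentially Private Gomory–Hu Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

A Gomory–Hu tree encodes a minimum cut for every pair of vertices. Under edge differential privacy such a tree can be released with additive error $\tilde O(n/\varepsilon)$, and linear error is necessary in the worst case. On an unweighted graph, however, this error exceeds every minimum cut value.

We give a polynomial-time $\varepsilon$-DP algorithm whose error adapts to the input. On every graph, it answers all pairs as accurately as the standard analysis of the exponential mechanism guarantees for the single hardest pair, with privacy budget $\varepsilon/\mathrm{polylog}\,n$. A local lower bound shows that this is instance-optimal, up to a polylogarithmic factor in $\varepsilon$ and an additive $\mathrm{polylog}(n)/\varepsilon$. For example, the error is polylogarithmic when all pairwise connectivities are comparable and at least $\mathrm{polylog}(n)/\varepsilon$.

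Our main tool is an efficient pure-DP substitute for the exponential mechanism for arbitrary submodular minimization. We also obtain the optimal error $O(\log n/\varepsilon)$ for global minimum cut with pure DP in polynomial time, and the optimal error $O(k\log n/\varepsilon)$ for minimum $k$-cut in time $n^{O(k)}$.

## 1 Introduction

Let $G=(V,w)$ be an undirected graph with $n$ public vertices and private nonnegative weights. Two graphs are *neighbors* if they differ in the weight of one pair, by at most 1. An $s$-$t$ cut is a set $S$ with $s\in S$ and $t\notin S$. Its value $w(S)$ is the weight leaving $S$, and $\lambda(s,t)$ is the minimum value. Gomory and Hu [GH61] showed that one tree on $V$ represents a minimum cut for every pair.

The worst case of the private problem is understood. One $s$-$t$ cut can be released with error $O(n/\varepsilon)$, and error $\Omega(n)$ is necessary [DMN23]. Aamand et al. [ACD+25a] showed that a whole Gomory–Hu tree costs only $\tilde O(n/\varepsilon)$. These bounds say nothing about a simple unweighted graph, where every $\lambda(s,t)$ is less than $n$.

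The lower bound comes from graphs with exponentially many nearly minimum cuts. When there are few, the exponential mechanism [MT07] does much better. To quantify this, for a function $f$ on a finite family of sets and $\alpha>0$, define

$$\Phi_\alpha(f)=\alpha\ln\sum_S e^{-(f(S)-\min f)/\alpha}.$$

This is $\alpha$ times the logarithm of a soft count of near-minimizers. If $f$ has sensitivity 1 and $\alpha=4/\varepsilon$, sampling $S$ with probability proportional to $e^{-2f(S)/\alpha}$ is $\varepsilon$-DP. Its error is at most $\Phi_\alpha(f)+\alpha\ln(1/\beta)$ with probability $1-\beta$. We write $\Phi_\alpha(G;s,t)$ when $f$ is the value of an $s$-$t$ cut, and put $\Phi_\alpha(G)=\max_{s\ne t}\Phi_\alpha(G;s,t)$.

This mechanism has two drawbacks. First, it serves one pair. Second, it samples from a ferromagnetic Ising model with conflicting fields, whose partition function is #BIS-hard to approximate [GJ07]. Even for global minimum cut, the optimal pure-DP algorithm of Gupta et al. [GLM+10] takes exponential time. Whether polynomial time allows any error below $\tilde O(n/\varepsilon)$ is an open problem in [ACD+25a].

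**Question 1.** *Can an efficient private algorithm release all minimum cuts and pay, on each graph, only what the hardest pair of that graph requires?*

### 1.1 Our Results

Throughout, $0<\varepsilon\le1$.

| Problem | Additive error | DP | Time |
|---|---|---|---|
| Global min cut [GLM+10] | $O(\log n/\varepsilon)$ | pure | exponential |
| Global min cut [GLM+10] | $O(\log n/\varepsilon)$ | approximate | polynomial |
| **Global min cut (Theorem 5)** | $O(\log n/\varepsilon)$ | pure | polynomial |
| Min $s$-$t$ cut [DMN23] | $O(n/\varepsilon)$ | pure | polynomial |
| **Any submodular $f$ (Theorem 4)** | $\Phi_a(f)+O(a\log n)$, $a=\tilde O(1/\varepsilon)$ | pure | polynomial |
| Gomory–Hu tree [ACD+25a] | $\tilde O(n/\varepsilon)$ | pure | polynomial |
| **Gomory–Hu tree (Theorem 1)** | $O(\Phi_\alpha(G)+\alpha\log n)$, $\alpha=\tilde O(1/\varepsilon)$ | pure | polynomial |

**Theorem 1.** *For some $\alpha=\Theta(\log^{14}n/\varepsilon)$, there is a polynomial-time $\varepsilon$-DP algorithm that outputs a weighted tree on $V$ with the following property, with high probability. For all $s\ne t$, take a lightest edge on the $s$-$t$ path. Both its weight and the value in $G$ of the cut it defines are within*
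$$O\big(\Phi_\alpha(G)+\alpha\log n\big)$$
*of $\lambda(s,t)$.*

The algorithm is private on all inputs and is not told $\Phi_\alpha(G)$. Since $\Phi_\alpha(G)\le\alpha n$, it recovers the error $\tilde O(n/\varepsilon)$ of [ACD+25a], with a larger logarithmic factor and running time. It can be exponentially more accurate.

**Corollary 2.** *Let $\lambda_{\min}$ and $\lambda_{\max}$ be the smallest and largest pairwise connectivities. If $\lambda_{\min}\ge2\alpha\ln n$, the error in Theorem 1 is $O\big((\lambda_{\max}/\lambda_{\min})\log^{15}n/\varepsilon\big)$.*

**Tightness.** No lower bound can hold at a single input, since an algorithm could ignore its data. As usual [AD20], we prove one in a neighborhood of the input whose radius is proportional to the error.

**Theorem 3.** *Let $0<\varepsilon'\le1$ and $\alpha=1/(1000\varepsilon'\ln n)$, and suppose $\Phi_\alpha(G;s,t)\ge2\alpha$. Then there is $D\ge\Phi_\alpha(G;s,t)$ such that every $(\varepsilon',\varepsilon'/1000)$-DP algorithm for minimum $s$-$t$ cut has expected error at least $D$ on some graph within $\ell_1$ distance $250D$ of $G$.*

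So, apart from the term $\alpha\log n$, the error in Theorem 1 is at most a constant times this local minimax error at $\varepsilon'=\Theta(\varepsilon/\log^{15}n)$. The comparison includes algorithms that use unlimited time, satisfy only approximate DP, and answer one pair. The logarithmic loss is in the privacy parameter, and need not correspond to a logarithmic factor in the error. We have not optimized its exponent.

**Techniques of independent interest.** Our basic primitive is not specific to graphs.

**Theorem 4.** *Let $f$ be a submodular function on $n$ elements, given by a value oracle, whose values change by at most 1 between neighboring datasets. For some $a=O(\log^2n/\varepsilon)$, a polynomial-time $\varepsilon$-DP algorithm returns $\hat S$ with $f(\hat S)\le\min f+\Phi_a(f)+O(a\log n)$ with high probability.*

This covers, for instance, $s$-$t$ cuts in directed graphs and hypergraphs. Another ingredient of Theorem 1 resolves the question about global minimum cut with no logarithmic loss.

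**Theorem 5.** *For $2\le k\le n$, there is an $\varepsilon$-DP algorithm that runs in time $n^{O(k)}$ and, with high probability, returns a $k$-cut of cost at most $\mathrm{OPT}+O(k\log n/\varepsilon)$.*

This matches the lower bounds of [GLM+10] for $k=2$ and of [CDFZ24] for general $k$.

### 1.2 Other Related Work

Private synthetic graphs approximate all cuts. With relative error allowed, their additive error was recently reduced to nearly linear in polynomial time [ACD+25b, FLP+26, EKK+26], and then to the optimal $\Theta(n\log n)$ [LM26]. The all-pairs minimum cut *values* can be released with error $\tilde O(\sqrt n)$ under approximate DP [ACD+26]. These are worst-case guarantees.

The exponential mechanism for convex objectives is studied in [BST14], and the Lovász extension was used for private online submodular minimization in [CC18]. We credit other borrowed ideas below.

## 2 Technical Overview

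Like [ACD+25a], we split the graph in parallel using isolating cuts [LP20, AKT21]. That algorithm incurs linear error in three places, and each needs a different method.

**Challenge 1: finding cuts (Sections 4 and 5).** The exponential mechanism for the Lovász extension is efficient, but its error can be linear in the dimension. We therefore decide the elements in random batches of doubling size. Two near-minimizers that agree on earlier batches can differ in few elements of the next one. This is the double-sampling argument familiar from [HW87, Cla95]. It makes the objective on a batch grow linearly with the distance from its minimizer, which pushes most coordinates of the sample toward 0 or 1. We also prove a local version. It bounds the harm done to one fixed cut by the number of near-minimizers around that cut, even when the output is poor elsewhere.

**Challenge 2: certifying cuts (Section 6).** Recursing inside a set requires the set to be a nearly minimum $s$-$v$ cut. The direct test releases every $\lambda(s,v)$, a vector of sensitivity $\Theta(n)$. We instead let each vertex claim a connectivity. We detect false claims through a greedy augmentation vector, in the spirit of [Fra92], computed from ordered cuts [HO94, Kol22]. This vector has $\ell_1$ sensitivity at most 4.

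Three ideas in this step are borrowed. We penalize large sets and compare with a *smallest* nearly minimum cut, as in [ACD+25a]. We also choose a random source, as in [AKT20].

**Challenge 3: edges shared by many subproblems (Section 7).** Adding noise to every edge at a contracted vertex is too expensive. Using a heavy-path decomposition, we add noise to only one edge of each subproblem. Each input edge then remains visible in $O(\log n)$ subproblems.

## 3 Preliminaries

**Notation.** Let $L=\lceil\log_2n\rceil+1$, and let $u=\Theta(L)$ with a large constant. *With high probability* means with failure probability at most $n^{-c}$, for any desired constant $c$. Union bounds over polynomially many events are implicit. We assume that $n$ exceeds a large constant; otherwise one can add noise to every weight or function value.

**Cuts.** Cut functions are symmetric, submodular and posimodular:
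$$w(X\cap Y)+w(X\cup Y)\le w(X)+w(Y),\qquad w(X\setminus Y)+w(Y\setminus X)\le w(X)+w(Y).$$
For $x\in[0,1]^B$, write $Y_\theta=\{v:x_v>\theta\}$. The Lovász extension $\hat g(x)=\int_0^1g(Y_\theta)\,d\theta$ of a submodular function $g$ is convex. Minimizing over some of the elements preserves submodularity.

**Differential privacy.** An algorithm is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(G)\in O]\le e^\varepsilon\Pr[\mathcal A(G')\in O]+\delta$ for all neighbors $G,G'$ and events $O$. It is $\varepsilon$-DP if $\delta=0$. We use adaptive composition, group privacy, and the Laplace and exponential mechanisms [DR14]. The next lemma is the standard dyadic mechanism [DNPR10, CSS11].

**Lemma 6.** *Given a public order on $V$, an $\varepsilon_0$-DP algorithm estimates the weight between every two disjoint intervals within $4L^4u/\varepsilon_0$, with high probability.*

*Proof.* Each pair $(i,j)$ with $i<j$ lies in $L^2$ dyadic rectangles. Add $\mathrm{Lap}(L^2/\varepsilon_0)$ to the weight of each such rectangle. Every query is a sum of at most $4L^2$ of them. ∎

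**Computation.** We assume exact real arithmetic and exact Laplace samples. Running times may depend polynomially on $\log(1/\varepsilon)$ and on the bit length of the weights or function values. Given a convex $W$-Lipschitz function $\varphi$ on $[0,1]^d$, one can sample from the density proportional to $e^{-\varphi}$, within total variation $\xi$, in time $\mathrm{poly}(d,\log W,\log(1/\xi))$ [LV06]. We analyze exact samples and then use the following standard device.

**Lemma 7.** *Suppose an $(\varepsilon/2)$-DP mechanism with $N$ possible outputs is simulated within total variation $\varepsilon\beta/(16N)$. Replacing the result by a uniformly random output with probability $\beta$ gives an $\varepsilon$-DP algorithm.*

*Proof.* After mixing, each output of the ideal mechanism has probability at least $\beta/N$. The simulation changes this probability by a factor $1\pm\varepsilon/16$. ∎

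## 4 Private Submodular Minimization

Let $f$ be submodular on a set $E$ of at most $n$ elements. Fix $\eta>0$ and put $a=1000L/\eta$.

> **Algorithm 1: SubMin$(f)$**
> 1. Give the elements independent levels in $\{0,\dots,L\}$, so that the set $E_j$ of elements of level at most $j$ contains each element with probability $2^{j-L}$. Put $E_{-1}=P_{-1}=\emptyset$ and $B_j=E_j\setminus E_{j-1}$.
> 2. For $j=0,\dots,L$:
>    - Define $g(Y)=\min\{f(S):S\cap E_j=P_{j-1}\cup Y\}$ for $Y\subseteq B_j$.
>    - Draw $x\in[0,1]^{B_j}$ with density proportional to $e^{-\eta\hat g(x)}$.
>    - Among the distinct sets $Y_\theta$ with $\theta\in[1/3,2/3]$, choose $Y$ with probability proportional to $e^{-\eta g(Y)}$. Put $P_j=P_{j-1}\cup Y$.
> 3. Return $\hat S=P_L$.

If $f$ changes by at most 1, so do $g$ and $\hat g$. Hence SubMin is $4\eta(L+1)$-DP. The algorithm is also symmetric: running it on $S\mapsto f(E\setminus S)$ complements its output, in distribution.

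### 4.1 One Round

In the next two lemmas, $g$ is submodular on a set $B$ of at most $n$ elements, and $x$ has density $\mu\propto e^{-\eta\hat g}$ on $[0,1]^B$.

**Lemma 8.** *Let $\pi$ be the projection onto a fixed axis-parallel box in $[0,1]^B$, and let $t(x)$ count the coordinates that $\pi$ changes. With probability at least $1-e^{-u}$,*
$$\hat g(x)-\hat g(\pi x)\le2(t(x)+u)/\eta.$$

*Proof.* The map $x\mapsto(x+\pi x)/2$ is injective, stays in the cube, and has Jacobian $2^{-t(x)}$ almost everywhere. By change of variables and convexity,
$$1\ge\int\mu\Big(\frac{x+\pi x}2\Big)2^{-t(x)}dx\ \ge\ \mathbb E\Big[e^{\eta(\hat g(x)-\hat g(\pi x))/2}\,2^{-t(x)}\Big].$$
Apply Markov's inequality. ∎

**Lemma 9.** *Let $A\subseteq B$ and $\gamma(Y)=g(Y)-g(Y\cup A)$. Suppose that $\gamma(Y)\ge0$ and $|A\setminus Y|\le t_0+2\gamma(Y)/a$ for all $Y$. Then with high probability:*

1. *at most $2(t_0+u)$ elements $v\in A$ have $x_v<3/4$;*
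2. *$\gamma(Y_\theta)\le72(t_0+u)/\eta$ for some $\theta\in[2/3,3/4]$.*

*Proof.* Let $c_i=3/4+i/(4L)$ for $0\le i\le L$, and let $t_i$ count the $v\in A$ with $x_v<c_i$. Raising these coordinates to $c_i$ replaces $Y_\theta$ by $Y_\theta\cup A$ for $\theta<c_i$, and leaves the other level sets unchanged. Lemma 8 gives, for every $i$,
$$\int_0^{c_i}\gamma(Y_\theta)\,d\theta\le2(t_i+u)/\eta.\tag{1}$$
For $\theta\ge c_i$ we have $t_i\le|A\setminus Y_\theta|\le t_0+2\gamma(Y_\theta)/a$, where $t_0$ is the constant in the hypothesis. To avoid a clash, write $n_i$ for the count $t_i$ from now on. Averaging over $\theta\in[c_i,c_{i+1}]$ and using (1),
$$n_i\le t_0+\frac{16L}{a\eta}(n_{i+1}+u)\le t_0+\frac{n_{i+1}+u}2.$$
Since $n_L\le n\le2^L$, we get $n_0\le2t_0+u+1\le2(t_0+u)$. This is the first claim. The second follows from (1) at $c_0=3/4$ by averaging over $[2/3,3/4]$. ∎

### 4.2 All Rounds

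For a function $h$ on a family of subsets of $E$, put $\ell(Y)=(h(Y)-\min h+\Phi_a(h))/a$. Then $\sum_Ye^{-\ell(Y)}=1$.

**Lemma 10.** *Fix $h$. With high probability over the levels, for every $j$ and all $Y,Y'$ in the family that agree on $E_{j-1}$,*
$$|(Y\triangle Y')\cap B_j|\le2(\ell(Y)+\ell(Y')+u).$$

*Proof.* A fixed set avoids $E_{j-1}$ and has at least $t$ elements in $B_j$ with probability at most $2^{-t}$. For $j\ge1$, this holds because each element of $E_j$ lies in $E_{j-1}$ with probability $1/2$. For $j=0$, it holds because $\Pr[|E_0|\ge t]\le(n2^{-L})^t$. So a triple $(j,Y,Y')$ fails with probability at most $e^{-\ell(Y)-\ell(Y')-u}$. Sum over the triples. ∎

The next lemma is the local guarantee. It does not involve $\Phi_a(f)$.

**Lemma 11.** *Run independent copies of SubMin on submodular functions with disjoint ground sets, of total size at most $n$. Let $f$ be the sum of the functions, $E$ the union of the ground sets, and $\hat S$ the union of the outputs. Fix $X\subseteq E$ and a function $h$ on the subsets of $X$ such that*
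$$h(Z\cap S)-h(Z)\le f(S)-f(S\cup Z)\qquad\text{for all }Z\subseteq X,\ S\subseteq E.\tag{2}$$
*With high probability, some $Z\subseteq X\cap\hat S$ has $h(Z)\le\min h+\Phi_a(h)+au$.*

*Proof.* View the copies as one run on $f$. In each round, the combined vector $x$ has density proportional to $e^{-\eta\hat g}$, and the combined choice contains $Y_\theta$ for every $\theta\ge2/3$. We use nothing else about the choice. Fix levels for which Lemma 10 holds for $h$.

Let $X_j$ minimize $h$ among the subsets of $X$ that avoid $E_j\setminus P_j$, and put $\ell_j=\ell(X_j)$. In round $j$, take $A=X_{j-1}\cap B_j$. Given $Y\subseteq B_j$, let $S$ attain $g(Y)$.

Since $X_{j-1}\cap E_{j-1}\subseteq P_{j-1}$, the set $S\cup X_{j-1}$ is feasible for $g(Y\cup A)$. By (2) and the minimality of $X_{j-1}$,
$$\gamma(Y)\ge f(S)-f(S\cup X_{j-1})\ge h(X_{j-1}\cap S)-h(X_{j-1})\ge0.\tag{3}$$
The sets $X_{j-1}$ and $X_{j-1}\cap S$ agree on $E_{j-1}$, and within $B_j$ they differ exactly on $A\setminus Y$. Lemma 10 and (3) give
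$$|A\setminus Y|\le4\ell_{j-1}+2u+2\gamma(Y)/a.$$

By Lemma 9, some $\theta\ge2/3$ has $\gamma(Y_\theta)\le288(\ell_{j-1}+u)/\eta$. Let $S$ attain $g(Y_\theta)$. The chosen set contains $Y_\theta$, so $X_{j-1}\cap S$ avoids $E_j\setminus P_j$. Hence (3) yields
$$\ell_j+u\le\Big(1+\frac{288}{a\eta}\Big)(\ell_{j-1}+u).\tag{4}$$
Over $L+1$ rounds these factors multiply to at most 2. Since $\ell_{-1}=\Phi_a(h)/a$, the set $Z=X_L$ satisfies the claim. ∎

**Lemma 12.** *With high probability, SubMin returns $\hat S$ with $f(\hat S)\le\min f+\Phi_a(f)+au$.*

*Proof.* Define $\ell$ from $h=f$. Let $X_j$ minimize $f$ subject to $X_j\cap E_j=P_j$, and put $\ell_j=\ell(X_j)$. In round $j$, the set $A=X_{j-1}\cap B_j$ minimizes $g$.

Inequality (3) holds with $h=f$, by submodularity. So Lemma 9 again applies with $t_0=4\ell_{j-1}+2u$. By symmetry, it also applies to the complemented problem. Thus at most $4(t_0+u)$ coordinates of $x$ lie outside the box
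$$\{x:\ x_v\ge3/4\text{ for }v\in A,\ \ x_v\le1/4\text{ for }v\notin A\}.$$

Projecting onto this box replaces $Y_\theta$ by $Y_\theta\cup A$ for $\theta<1/4$, by $A$ for $1/4\le\theta<3/4$, and by $Y_\theta\cap A$ for $\theta\ge3/4$. None of these replacements increases $g$, because $g$ is submodular and $A$ minimizes it. By Lemma 8,
$$\int_{1/3}^{2/3}\big(g(Y_\theta)-g(A)\big)\,d\theta\le2(4t_0+5u)/\eta.$$
So some candidate exceeds $g(A)$ by at most $6(4t_0+5u)/\eta$. There are at most $n+1$ candidates, and the selection adds at most $2u/\eta$. This gives (4), and the conclusion follows as before. ∎

*Proof of Theorem 4.* Take $\eta=\varepsilon/(8(L+1))$. Each value of $\hat g$ requires at most $n+1$ submodular minimizations. Apply Lemma 12, and then Lemma 7 with $N=2^n$. ∎

## 5 Private Isolating Cuts

Sections 5–7 use a tolerance $\Gamma$ and the parameters
$$\eta=\frac{\varepsilon}{CL^7},\qquad a=\frac{1000L}\eta,\qquad\alpha=4aL^6,\qquad\Delta=L^6\Gamma,$$
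where $C$ is a large constant. Call $\Gamma$ *adequate* if $\Gamma\ge2a(\Phi_\alpha(G)/\alpha+u)$. Accuracy statements assume that $\Gamma$ is adequate; privacy statements do not. For adequate $\Gamma$, every Laplace variable of scale at most $4/\eta$ has magnitude at most $\Gamma$ with high probability.

We work with graphs $H$ whose nodes partition $V$, so a set of nodes is also a subset of $V$. Each terminal node is named by one vertex that it contains. Call $H$ *faithful* if $|w_H(S)-w_G(S)|\le\Delta$ for every set $S$ of nodes.

**Lemma 13.** *Let $h$ be a function on a family of $p$-$q$ cuts of $G$, with $|h-w_G|\le\Delta$ and $\min h\le\lambda_G(p,q)+\Delta$. Then $\Phi_a(h)+au\le\Gamma$.*

*Proof.* We have $h(S)-\min h\ge w_G(S)-\lambda_G(p,q)-2\Delta$, so $\Phi_\alpha(h)\le\Phi_\alpha(G)+2\Delta$. Since $a\le\alpha$, we also have $\Phi_a(h)\le(a/\alpha)\Phi_\alpha(h)$. Finally, $2a\Delta/\alpha=\Gamma/2$. ∎

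> **Algorithm 2: Isolate$(H,s,R)$**
> 1. Give the terminals $R\cup\{s\}$ distinct $(L-1)$-bit labels. For each bit, let $R'$ be the terminals having that bit set. Run SubMin on $S\mapsto w_H(R'\cup S)$, over sets $S$ of nonterminals, to obtain a cut.
> 2. For $v\in R$, let $W_v$ be the set of nodes on $v$'s side of all these cuts. The sets $W_v$ are disjoint and avoid $s$.
> 3. For each $v\in R$, run SubMin on $S\mapsto w_H(\{v\}\cup S)$ over $S\subseteq W_v\setminus\{v\}$. Let $S_v$ be the output together with $v$, and let $d_v$ be its error in this problem.
> 4. Release $\hat w_v=w_H(S_v)+\mathrm{Lap}(2/\eta)$. Say that $v$ *passes* if $d_v+\mathrm{Lap}(2/\eta)\le2\Gamma$.

An edge affects Steps 3 and 4 only for the at most two sets $W_v$ containing its endpoints. Hence Isolate is $O(\eta L^2)$-DP with respect to $H$.

**Lemma 14.** *Let $H$ be faithful. Each of the following holds with high probability.*

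1. *Fix $v\in R$ and a set $X$ with $X\cap(R\cup\{s\})=\{v\}$ and $w_H(X)\le\lambda_G(v,s)+\Delta/2$. Then $v$ passes and $w_H(S_v)\le w_H(X)+L\Gamma$.*
2. *Fix $p,q$ with $\lambda_H(p,q)\le\lambda_G(p,q)+\Delta/2$. Contract any collection of sets $S_v$ for which $v$ passes and $p,q\notin S_v\setminus\{v\}$. Then $\lambda_H(p,q)$ increases by at most $8\Gamma$.*

*Proof.* Write $w=w_H$.

(1) Consider one bit. By symmetry, assume $v\in R'$. The function $h(Z)=w(Z\cup\{v\})$ on the subsets of $X\setminus\{v\}$ satisfies (2), by submodularity applied to $Z\cup\{v\}$ and $R'\cup S$. By Lemmas 11 and 13, we can replace $X$ by a subset that contains $v$, lies on $v$'s side of the cut, and costs at most $\Gamma$ more.

After all bits we have a subset of $W_v$ that contains $v$ and has value at most $w(X)+(L-1)\Gamma$. Lemmas 12 and 13 now give $d_v\le\Gamma$, which proves the claim.

(2) Condition on the sets $W_v$, and let $X$ be a minimum $p$-$q$ cut. Let $R_0$ consist of the $v\in R\setminus X$ with $p,q\notin W_v$, and put $E=\bigcup_{v\in R_0}(W_v\setminus\{v\})$. Define
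$$f(S)=\sum_{v\in R_0}w(W_v\setminus S)\quad(S\subseteq E),\qquad h(Z)=w\big((X\setminus E)\cup Z\big)\quad(Z\subseteq X\cap E).$$
By symmetry, $E\setminus\bigcup_{v\in R_0}S_v$ is distributed as the combined output of SubMin on the summands of $f$.

For any $X'$ and disjoint sets $T_v$, repeated use of posimodularity gives
$$w\Big(X'\setminus\bigcup_vT_v\Big)-w(X')\le\sum_v\big(w(T_v)-w(T_v\setminus X')\big).$$
With $X'=(X\setminus E)\cup Z$ and $T_v=W_v\setminus S$, this is (2). By Lemmas 11 and 13, we can therefore modify $X$ inside $E$, at cost at most $\Gamma$, so that it avoids $S_v$ for all $v\in R_0$.

Now apply the same argument to the complement of the new cut and to the terminals $v\in R\cap X$ with $p,q\notin W_v$. Their runs of SubMin are independent of the previous ones, and their sets $W_v$ are disjoint from $E$. At a further cost of $\Gamma$, the cut contains all their sets $S_v$.

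At most two sets $W_v$ contain $p$ or $q$. Suppose the corresponding $S_v$ is contracted, so that $d_v\le3\Gamma$. If $v\in X$, replace $X$ by $X\cup S_v$. This costs at most $w(S_v)-w(S_v\cap X)\le d_v$. Otherwise, replace $X$ by $X\setminus S_v$. This costs at most $w(S_v)-w(S_v\setminus X)\le d_v$. Neither change moves $p$ or $q$.

The final cut splits no contracted set, and its value has increased by at most $8\Gamma$. ∎

## 6 Core Recursive Step

### 6.1 A Low-Sensitivity Test for Connectivity

Fix a graph, a source $s$, and terminals $v_1,\dots,v_d\ne s$ with public requirements $r_1\le\dots\le r_d$. Let $\mathcal X_j$ be the family of sets that contain $v_j$ and avoid $s,v_{j+1},\dots,v_d$. Define the *deficiency vector* $m$ recursively by
$$m_j=\max\Big\{0,\ \max_{X\in\mathcal X_j}\big(r_j-w(X)-m(X\setminus\{v_j\})\big)\Big\},$$
where $m(X)=\sum_{v_i\in X}m_i$. Each coordinate takes one minimum cut computation.

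Let $\tilde w$ be the cut function after adding weight $m_j$ between $v_j$ and $s$ for every $j$. Then $\tilde w(X)\ge r_j$ for $X\in\mathcal X_j$. Call $X$ *tight* if equality holds.

**Lemma 15.**

1. *If $m_j>0$, then $\lambda(s,v_j)<r_j$.*
2. *Let $X$ be a $v_j$-$s$ cut with $w(X)<r_j$, in which every other terminal $v_i$ has $\lambda(s,v_i)\ge r_i$. Then $m_j\ge r_j-w(X)$.*
3. *The support of $m$ is covered by disjoint tight sets.*
4. *The vector $m$ has $\ell_1$ sensitivity at most 4.*

*Proof.* Part 1 is immediate. In part 2, every other terminal $v_i\in X$ has $r_i\le\lambda(s,v_i)\le w(X)<r_j$. Thus $i<j$, and $m_i=0$ by part 1. So $X\in\mathcal X_j$ and $m(X\setminus\{v_j\})=0$.

For part 3, we build families $\mathcal P_j$ of disjoint tight sets from $\mathcal X_1\cup\dots\cup\mathcal X_j$ that cover the support of $m_1,\dots,m_j$. Start with $\mathcal P_0=\emptyset$. If $m_j=0$, let $\mathcal P_j=\mathcal P_{j-1}$. Otherwise some $X\in\mathcal X_j$ is tight. Consider $P\in\mathcal P_{j-1}$, say $P\in\mathcal X_i$.

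- If $v_i\in X$, then $X\cap P\in\mathcal X_i$ and $X\cup P\in\mathcal X_j$. By submodularity, $X\cup P$ is tight.
- If $v_i\notin X$, then $P\setminus X\in\mathcal X_i$ and $X\setminus P\in\mathcal X_j$. By posimodularity, $X\setminus P$ is tight.

So we may assume that $X$ contains or avoids each $P$. Let $\mathcal P_j$ consist of $X$ and the members that it avoids.

For part 4, write $r(P)=r_i$ for $P\in\mathcal X_i$. Then
$$M_j:=\sum_{i\le j}m_i=\max_{\mathcal P}\sum_{P\in\mathcal P}\big(r(P)-w(P)\big),$$
where $\mathcal P$ ranges over disjoint families from $\mathcal X_1\cup\dots\cup\mathcal X_j$. Indeed, $m(P)\ge r(P)-w(P)$ always holds, and $\mathcal P_j$ attains equality.

Vary the weight of one edge $pq$. Each $M_j$ is continuous and piecewise affine. Where all $M_j$ are differentiable, the derivative of $M_j$ is minus the number of members of $\mathcal P_j$ that separate $p$ from $q$. That number is
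$$\mathbf 1[p\text{ is covered}]+\mathbf 1[q\text{ is covered}]-2\cdot\mathbf 1[p,q\text{ lie in one member}].$$
Every member of $\mathcal P_{j-1}$ lies in a member of $\mathcal P_j$, so each indicator is monotone in $j$. Hence $\sum_j|m_j'|\le4$ almost everywhere. Integrate over the change in weight. ∎

### 6.2 The Algorithm

Let $J=\Theta(L^2)$ and $K=\Theta(L)$, with large constants. Put $\tau_j=2jL^2\Gamma$ and $M=10\tau_J=O(L^4\Gamma)$. The input is a graph $H$ and a set $U$ of at least two of its nodes, each a single vertex of $V$.

> **Algorithm 3: Split$(H,U)$**
> 1. Choose distinct $s,t\in U$ uniformly at random. Put $\Lambda=\lambda_H(s,t)+\mathrm{Lap}(1/\eta)+3M/4$.
> 2. Form $H_0$ by adding weight $M/|U|$ between $s$ and each other vertex of $U$.
> 3. Make every $v\in U\setminus\{s\}$ *active*, with claim $\hat\lambda_v=\min\{\Lambda,\ w_{H_0}(\{v\})+\mathrm{Lap}(2/\eta)\}$.
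> 4. For $j=0,\dots,J-1$:
>    - Choose $i\in\{0,\dots,L-1\}$ uniformly. Sample each active node independently with probability $2^{-i-1}$.
>    - Compute the deficiency vector $m$ of the sample in $H_j$, with requirements $\hat\lambda_v-\tau_j$. Let $R$ be the set of sampled nodes with $m_v+\mathrm{Lap}(4/\eta)>\Gamma$.
>    - Run Isolate$(H_j,s,R)$. For each $v$ that passes and has $\hat w_v<\hat\lambda_v$, contract $S_v$ to a node named $v$ and set $\hat\lambda_v=\hat w_v$. The other nodes of $S_v$ cease to be active. Call the resulting graph $H_{j+1}$.
> 5. Return $s$ and the *pieces*: the active nodes $v$ of $H_J$ with $\hat\lambda_v<\Lambda$, viewed as sets of nodes of $H$.

Every node formed by a contraction in Step 4 that remains at the end is a piece.

### 6.3 Correctness

**Lemma 16.** *Let $G_U$ be a contraction of $G$ in which the vertices of $U$ remain single nodes. Suppose $\lambda_{G_U}(p,q)\le\lambda_G(p,q)+2KM$ for all distinct $p,q\in U$. Suppose also that $H$ has the same nodes as $G_U$ and $|w_H-w_{G_U}|\le\Gamma$ on all cuts. With high probability:*

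1. *each piece $S$, with name $v$, has $w_G(S)\le\lambda_{G_U}(s,v)+2M$;*
2. *contracting the pieces in $G_U$ increases $\lambda(p,q)$ by at most $2M$, for all $p,q\in U$ outside the pieces.*

*Moreover, with probability at least $1/40$, each piece and the remainder contain at most $\frac{23}{24}|U|$ vertices of $U$.*

*Proof.* All $H_j$ are faithful. By induction and Lemma 14(2), any $p,q\in U$ that still name nodes of $H_j$ satisfy
$$\lambda_{H_j}(p,q)\le\lambda_{H_0}(p,q)+8j\Gamma.\tag{5}$$
The right side exceeds $\lambda_G(p,q)$ by $O(L^5\Gamma)$. This is much less than $\Delta/2$, so Lemma 14 remains applicable throughout.

*False claims disappear.* Let $D_j$ be the set of active nodes $v$ with $\lambda_{H_j}(s,v)<\hat\lambda_v-\tau_j$ at the start of iteration $j$. We show that $D_J=\emptyset$ with high probability. If any high-probability event fails, we count $|D_j|$ as zero from then on.

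Fix an iteration and write $\lambda_v=\lambda_{H_j}(s,v)$. Let $D'\subseteq D_j$ consist of the nodes with $\lambda_v<\hat\lambda_v-\tau_{j+1}$. Claims never increase and connectivities never decrease, so $D_{j+1}\subseteq D'$. By Lemma 15(1), $R\subseteq D_j$.

For $v\in D'$, let $i(v)$ be the least $i\ge0$ for which some $v$-$s$ cut $X$ satisfies
$$|X\cap D_j|<2^{i+1},\qquad w_{H_j}(X)\le\lambda_v+(L-i)L\Gamma.$$
A minimum cut shows that $i(v)\le L-1$. Fix such an $X$. With probability at least $2^{-i(v)-1}/(4L)$, the iteration chooses $i=i(v)$ and samples $v$ but no other node of $X\cap D_j$. Suppose this happens.

By Lemma 15(2), $m_v\ge\hat\lambda_v-\tau_j-w_{H_j}(X)>L^2\Gamma$. Hence $X\cap R=\{v\}$. By Lemma 14(1), $v$ passes and
$$w_{H_j}(S_v)\le\lambda_v+(L-i+1)L\Gamma.$$
The minimality of $i(v)$ gives $|S_v\cap D_j|\ge2^{i(v)}$; this is trivial when $i(v)=0$. Also
$$\hat w_v<\lambda_v+2L^2\Gamma\le\lambda_v+\tau_{j+1}<\hat\lambda_v.$$
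So $S_v$ is contracted, and no node of $S_v$, including $v$, belongs to $D_{j+1}$.

The sets $S_v$ are disjoint. Summing over $v\in D'$, the expected decrease of $|D_j|$ is at least $|D'|/(10L)$. Conditioned on the past,
$$\mathbb E|D_{j+1}|\le\min\Big\{|D'|,\ |D_j|-\frac{|D'|}{10L}\Big\}\le\Big(1-\frac1{20L}\Big)|D_j|.$$
Thus $D_J=\emptyset$ with high probability. Together with (5), this shows that every node $v$ active at the end satisfies
$$\hat\lambda_v\le\lambda_{H_0}(s,v)+8J\Gamma+\tau_J\le\lambda_{H_0}(s,v)+M/5.\tag{6}$$

*Accuracy.* On every cut, $w_{G_U}-\Gamma\le w_{H_0}\le w_{G_U}+M+\Gamma$. The claim of a piece is within $\Gamma$ of its value in $H_0$. So (6) proves part 1, and (5) proves part 2.

*Balance.* Call $v\in U\setminus\{s\}$ *small* if some minimum $v$-$s$ cut of $H$ contains at most $|U|/2$ vertices of $U$. For each pair of vertices, at least one is small when the other is the source. Hence the expected number of small vertices is at least $(|U|-1)/2$. With probability at least $1/3$, their number $N$ is at least $(|U|-1)/4$.

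Sort the small vertices by $\lambda_H(s,\cdot)$. At least $N/3$ choices of $t$ have at least $N/3$ small vertices weakly before them and at least $N/3$ weakly after them. So with probability at least $1/36$, both of the following hold:

- at least $|U|/24$ vertices $v\in U$ have $\lambda_H(s,v)\ge\lambda_H(s,t)$;
- at least $|U|/24$ small vertices have $\lambda_H(s,v)\le\lambda_H(s,t)$.

A set that avoids $s$ and contains more than $\frac{23}{24}|U|$ vertices of $U$ contains a vertex of the first kind. Its value in $H_0$ is therefore at least $\lambda_H(s,t)+\frac{23}{24}M>\Lambda+\Gamma$, so it is not a piece.

A vertex $v$ of the second kind has $\lambda_{H_0}(s,v)\le\lambda_H(s,t)+M/2\le\Lambda-M/4+\Gamma$. If it stays active, (6) gives $\hat\lambda_v<\Lambda$, so it names a piece. Otherwise it was absorbed into a piece. Thus the pieces cover at least $|U|/24$ vertices of $U$. ∎

### 6.4 Privacy

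**Lemma 17.** *Split is $O(\eta L^4)$-DP with respect to $H$.*

*Proof.* Given the earlier outputs, the graphs $H_j$ in two neighboring executions differ in at most one edge, by at most 1. Steps 1 and 3 are Laplace mechanisms of cost $\eta$ each. By Lemma 15(4), each choice of $R$ costs $\eta$. Each of the $J$ calls to Isolate costs $O(\eta L^2)$. ∎

## 7 Final Algorithm

We maintain a public tree whose nodes, called *bags*, partition $V$. The *branches* of a bag $U$ are the vertex sets of the components left when $U$ is deleted. Let $G_U$ be $G$ with each branch contracted.

> **Algorithm 4: Tree$(G,\Gamma)$**
>
> Start with the single bag $V$ and perform $K$ phases:
> 1. Root the tree. For each bag with children, call one child with the most descendants *heavy*. Order $V$ depth-first and apply Lemma 6 with $\varepsilon_0=\eta L^5$.
> 2. For each bag $U$, form $H_U$ from $G_U$ as follows. If $U$ has a parent and a heavy child, replace the weight between those two branches by its estimate, truncated below at zero. Otherwise let $H_U=G_U$.
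> 3. Run Split$(H_U,U)$ for all bags with $|U|\ge2$. Each piece $S$ gives a new bag $S\cap U$, joined to the remainder of $U$. Attach each old branch to the bag of the piece containing it, or to the remainder if there is none.
>
> Finally, split any nonsingleton bags in a fixed manner that does not use the weights.

The full algorithm runs Tree for $\Gamma=2^{i+1}au$, $i=0,\dots,L$. For an edge $pq$ of a tree $T$, let $S_{pq}$ be the cut it defines, and put
$$\mathrm{ex}(T)=\max_{pq\in T}\big(w_G(S_{pq})-\lambda_G(p,q)\big).$$
This score has sensitivity 1. We select one of the $L+1$ trees by the exponential mechanism with score $\mathrm{ex}$ and budget $\varepsilon/8$. We then estimate all values $w_G(S_{pq})$ by Lemma 6, using a depth-first order and budget $\varepsilon/2$. These estimates are the edge weights.

### 7.1 Correctness

**Lemma 18.** *Let $S$ be a $v$-$s$ cut with $w(S)\le\lambda(v,s)+\rho$. If $p\notin S$ and $p'\in S\setminus\{v\}$, then $\lambda(v,p')\ge\lambda(p,p')-\rho$.*

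*Proof.* Let $X$ be a minimum $p'$-$v$ cut. If $s\in X$, then
$$w(X)\ge\lambda(v,s)\ge w(S)-\rho\ge\lambda(p,p')-\rho.$$
Otherwise $X\cap S$ separates $p'$ from $p$, and $X\cup S$ separates $v$ from $s$. Submodularity gives $w(X)\ge\lambda(p,p')+\lambda(v,s)-w(S)$. ∎

**Lemma 19.** *If $\Gamma$ is adequate, Algorithm 4 returns $T$ with $\mathrm{ex}(T)=O(L^6\Gamma)$ with high probability.*

*Proof.* The heavy branch of a bag is an interval, and its parent branch is a union of at most two intervals. By Lemma 6, $|w_{H_U}-w_{G_U}|\le\Gamma$ on all cuts.

*Connectivity within bags.* We claim that after $j$ phases, all $p,q$ in a common bag $U$ satisfy $\lambda_{G_U}(p,q)\le\lambda_G(p,q)+2jM$. Given the claim for the previous phase, Lemma 16 applies. Its second part handles pairs in a remainder.

For $p,q$ in a piece $S$ named $v$, take a minimum cut $X$ between them in $G_U$, choosing the side that avoids $s$. Then $X\cup S$ separates $v$ from $s$, so
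$$w(X\cap S)\le w(X)+w(S)-\lambda_{G_U}(s,v)\le w(X)+2M.$$
The set $X\cap S$ separates $p$ from $q$ in the graph of the new bag. This proves the claim. It follows that every piece satisfies $w_G(S)\le\lambda_G(s,v)+\rho$, where $\rho=2(K+1)M$.

*Termination.* Conditioned on the past, each phase shrinks the bag of a given vertex by a factor $23/24$ with probability at least $1/40$, unless that bag is already a singleton. By a Chernoff bound, all bags are singletons after $K$ phases with high probability.

*Tree edges.* The cut defined by a tree edge never changes. For each edge we maintain a *witness* $(p,p')$, with one vertex in each end bag. Its *excess* is the value of the cut minus $\lambda_G(p,p')$. A new edge has witness $(v,s)$ and excess at most $\rho$.

When the bag containing $p$ is split, we update the witness in two steps.

- If $p$ lies in a piece that does not contain $p'$, replace $p$ by $s$. Apply Lemma 18 to the complement of that piece.
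- If $p'$ lies in a piece that does not contain the current $p$, replace $p$ by the name of that piece. Apply Lemma 18 to the piece.

The witness now lies in the correct end bag, and its excess has grown by at most $2\rho$. An edge has two ends, so the final excess is at most $(4K+1)\rho=O(L^6\Gamma)$. When all bags are singletons, each witness is the pair of endpoints of its edge. ∎

Since $\Phi_\alpha(G)\le\alpha n$, some guess $\Gamma$ is adequate. The smallest adequate guess is at most $4a(\Phi_\alpha(G)/\alpha+u)$. By Lemma 19 and the guarantee of the exponential mechanism, the selected tree has
$$\mathrm{ex}(T)=O(\Phi_\alpha(G)+\alpha L).$$

Fix $s\ne t$. A minimum $s$-$t$ cut separates the endpoints of some edge $pq$ on their tree path. Hence $w_G(S_{pq})\le\lambda_G(s,t)+\mathrm{ex}(T)$. Every edge on the path defines a cut of value at least $\lambda_G(s,t)$, and the released weights have error $O(L^5/\varepsilon)$. This proves the accuracy claim of Theorem 1.

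### 7.2 Privacy

Fix a phase, the current tree and the estimates from Step 1. Suppose the weight of $pq$ changes. This affects $G_U$ only if $U$ lies on the tree path between the bags of $p$ and $q$.

Consider a bag on this path other than its two ends and its highest bag. There, $pq$ joins the parent branch to a child branch. If that child is heavy, Step 2 has overwritten the affected weight. The path contains at most $2\log_2n$ edges to nonheavy children. Therefore $H_U$ changes for only $O(L)$ bags, each time in one edge and by at most 1. This holds for every outcome of the earlier steps.

By Lemma 17, a phase costs $O(\eta L^5)$, including Step 1. All phases and guesses together cost $O(\eta L^7)\le\varepsilon/8$, for large $C$. With the selection step, the unweighted tree is $(\varepsilon/4)$-DP when the samples are exact.

### 7.3 Runtime

The algorithm makes polynomially many calls to minimum cut and log-concave sampling routines. There are at most $n^n$ trees, so the accuracy required by Lemma 7 is attainable in polynomial time. The event that a Laplace variable needs more than polynomially many bits before the binary point can be included in the simulation error.

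The implemented unweighted tree is then $(\varepsilon/2)$-DP, and its weights cost another $\varepsilon/2$. Since $\alpha=4aL^6=\Theta(L^{14}/\varepsilon)$, Theorem 1 follows. ∎

## 8 A Lower Bound at Every Graph

*Proof of Theorem 3.* Put $\Phi=\Phi_\alpha(G;s,t)$, and let $N(z)$ count the $s$-$t$ cuts of value at most $\lambda(s,t)+z$. Then
$$e^{\Phi/\alpha}=\frac1\alpha\int_0^\infty N(z)e^{-z/\alpha}\,dz.$$
Hence some $z\ge0$ has $N(z)\ge\frac12e^{\Phi/\alpha+z/(2\alpha)}\ge e^{(\Phi+z)/(2\alpha)}$. By the Sauer–Shelah lemma, these cuts shatter a set $Q\subseteq V\setminus\{s,t\}$ of size
$$d\ge\frac{\ln N(z)}{\ln n}\ge500\varepsilon'(\Phi+z).$$

For $\sigma\subseteq Q$, form $G_\sigma$ by adding weight $1/\varepsilon'$ from each vertex of $\sigma$ to $s$, and from each vertex of $Q\setminus\sigma$ to $t$. An $s$-$t$ cut $S$ has value $w_G(S)+|(S\cap Q)\triangle\sigma|/\varepsilon'$ in $G_\sigma$. Since $Q$ is shattered, the minimum is at most $\lambda_G(s,t)+z$. So the error of $S$ is at least $|(S\cap Q)\triangle\sigma|/\varepsilon'-z$.

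Changing whether one vertex $v$ belongs to $\sigma$ takes at most $4/\varepsilon'$ neighboring steps. Let $p$ and $p'$ be the probabilities of misplacing $v$ on the two graphs. Group privacy gives $1-p\le e^4p'+0.22$, so $(p+p')/2\ge1/150$.

For uniformly random $\sigma$, the expected error is thus at least
$$\frac d{150\varepsilon'}-z\ge\frac d{250\varepsilon'}=:D\ge\Phi.$$
Every $G_\sigma$ is at distance $d/\varepsilon'=250D$ from $G$. ∎

## 9 Global Minimum Cut and Minimum $k$-Cut

As in [GLM+10], we first raise the connectivity and then apply the exponential mechanism. The deficiency vector lets us raise it *deterministically* and with low sensitivity. A tree packing then gives an exact sampler on every input. The use of packings to count small cuts is due to Karger [Kar00].

We use the following result of Chekuri, Quanrud and Xu [CQX18, Section 4]. Let a connected graph have weights $w$ and minimum $k$-cut cost $\mathrm{OPT}$. In polynomial time one can compute weights $y_T\ge0$ on polynomially many spanning trees, and numbers $z_e\ge0$, such that
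$$\sum_{T\ni e}y_T\le w_e+z_e\ \text{ for all }e,\qquad(k-1)\sum_Ty_T\ge\frac{\mathrm{OPT}}2+\sum_ez_e.\tag{7}$$
One can also compute $\mathrm{OPT}$ in time $n^{O(k)}$.

*Proof of Theorem 5.* In this proof, let $\eta=\varepsilon/20$ and $\lambda_0=16\ln n/\eta$. Fix a vertex $s$. Compute the deficiency vector $m$ for all other vertices, in a fixed order, with every requirement equal to $\lambda_0$. Let $G'$ be $G$ plus the star with weights $m$. Every cut of $G'$ has value at least $\lambda_0$.

Represent a $k$-cut by a surjective coloring $\chi:V\to[k]$. Let $c(\chi)$ be its cost in $G'$, and let $c^*$ be the minimum cost. By Lemma 15(4), $c(\chi)$ has sensitivity at most 5 as a function of $G$. So sampling $\chi$ with probability proportional to $e^{-\eta c(\chi)}$ is $(\varepsilon/2)$-DP.

*The optimum changes little.* Consider the disjoint tight sets from Lemma 15(3), each of value $\lambda_0$ in $G'$. If there are at least $k-1$ of them, cutting off $k-1$ costs at most $(k-1)\lambda_0$. Otherwise the total weight of $m$ is at most $k\lambda_0$. In both cases, $c^*\le\mathrm{OPT}(G)+k\lambda_0$.

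*A proposal distribution.* Apply (7) to $G'$ and put $Y=\sum_Ty_T$. Since $c^*\ge k\lambda_0/2$, we have $Y\ge\lambda_0/4$. Draw $T$ with probability $y_T/Y$. By (7), the expected number of edges of $T$ whose endpoints have different colors under $\chi$ is at most
$$\frac{c(\chi)+\sum_ez_e}Y\le2(k-1)+\frac{c(\chi)-c^*}Y.$$

Color the root of $T$ uniformly at random. Along each edge, keep the color with probability $1-1/n$, and otherwise switch to a uniformly random different color. A coloring with $j$ switches has probability at least $n^{-2j-3}$. By Jensen's inequality, the overall proposal probability satisfies
$$q(\chi)\ge n^{-4k}e^{-\eta(c(\chi)-c^*)/2}.\tag{8}$$

*Sampling and accuracy.* The number $q(\chi)$ is computable in polynomial time. Reject nonsurjective colorings, and accept the others with probability $n^{-4k}e^{-\eta(c(\chi)-c^*)}/q(\chi)$, which is at most 1 by (8). An accepted sample has exactly the desired distribution. Each trial succeeds with probability at least $n^{-4k}$.

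Summing (8) over $\chi$ gives $\sum_\chi e^{-\eta(c(\chi)-c^*)/2}\le n^{4k}$. Therefore
$$\Pr[c(\chi)\ge c^*+z]\le n^{4k}e^{-\eta z/2}.$$
Costs in $G$ are at most costs in $G'$, so the error is $O(k\log n/\varepsilon)$, both in expectation and with high probability. For a worst-case time bound, stop after $n^{O(k)}$ trials and apply Lemma 7. This preserves the high-probability guarantee. ∎

*Proof of Corollary 2.* By the Tutte–Nash-Williams theorem, some distribution on spanning trees includes each edge $e$ with probability at most $2w_e/\lambda_{\min}$. Draw a tree and mark each of its edges with probability $1/n$. Take the set of vertices whose path to $t$ has an odd number of marks.

By Jensen's inequality, each set $S$ avoiding $t$ arises with probability at least $e^{-1}n^{-2w(S)/\lambda_{\min}}$. So $\sum_Sn^{-2w(S)/\lambda_{\min}}\le e$. If $\lambda_{\min}\ge2\alpha\ln n$, it follows that
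$$\Phi_\alpha(G;s,t)\le\alpha\Big(1+\frac{2\lambda(s,t)}{\lambda_{\min}}\ln n\Big).$$
Apply Theorem 1. ∎

## 10 Discussion on Open Problems

Theorem 1 is instance-optimal for the maximum error over all pairs, and Theorem 4 handles any one pair at that pair's own error. We do not know whether a single private tree can give every pair an error governed by its own $\Phi_\alpha(G;s,t)$.

It is also open whether the factor $\log^2n$ in Theorem 4 can be made constant, and whether log-concave sampling can be replaced by a few maximum flow computations.

Finally, for unbounded $k$, one would like a pure-DP 2-approximation for minimum $k$-cut with additive error $O(k\log n/\varepsilon)$, in time polynomial in both $n$ and $k$.
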